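\documentclass{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cd}{{\,\cdot\,}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hh}{{\dot H^{1/2}}}
\newcommand{\Hm}{{\dot H^{-1/2}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Non}{N^{\mathrm{on}}}
\newcommand{\Noff}{N^{\mathrm{off}}}

\begin{document}

\title[The sharp lifespan for multiple speed systems]
{The sharp lifespan for multiple speed systems of quasilinear wave equations satisfying the null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems of quasilinear wave equations in $(1+3)$ dimensions that have several propagation speeds and a nonlinearity $F(u,u',u'')$ involving the undifferentiated solution. Ohta showed that the null condition does not give global existence here: a solution of size $\eps$ can blow up by time $\exp(C/\eps^2)$. We prove that this is the worst that can happen. Every such system that satisfies the null condition and has no $u^2$ terms has lifespan at least $\exp(\nu/\eps^2)$ for some $\nu>0$. Even for Ohta's system, this bound was known only for radial solutions. The proof is carried out in $\dot H^{1/2}$, and it uses a local energy estimate showing that a wave cannot concentrate on a light cone of a different speed.
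\end{abstract}

\maketitle

\section{Introduction}
This article concerns the lifespan of small solutions to systems of quasilinear wave equations with several speeds, when the undifferentiated solution appears in the nonlinearity. Write $\Box_c=\partial_t^2-c^2\Delta$, and fix speeds $c_1,\dots,c_d>0$, which need not be distinct. We study
\begin{equation}\label{main}
\begin{cases}
\Box_{c_I}u^I=F^I(u,u',u''),\quad (t,x)\in\R_+\times\R^3,\quad I=1,\dots,d,\\
u(0,\cd)=u_{(0)},\quad \partial_tu(0,\cd)=u_{(1)},
\end{cases}
\end{equation}
where $u'=\partial u=(\partial_tu,\nabla u)$. Repeated indices are summed, except when they label a speed. Greek indices run from $0$ to $3$, lower case Roman indices from $1$ to $3$, and capitals from $1$ to $d$. The nonlinearity is
\begin{equation}\label{symmetry}
F^I=h^{I,\alpha\beta}_J(u,u')\,\partial_\alpha\partial_\beta u^J+G^I(u,u'),\qquad
h^{I,\alpha\beta}_J=h^{I,\beta\alpha}_J=h^{J,\alpha\beta}_I,
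\end{equation}
where $h$ and $G$ are smooth, $h(0,0)=0$, and $G$ vanishes to second order at the origin. We exclude $u^2$ terms, so that the quadratic part of $F^I$ has the form
\begin{equation}\label{quadratic}
a^{I,\alpha}_{JK}u^J\partial_\alpha u^K+b^{I,\alpha\beta}_{JK}\partial_\alpha u^J\partial_\beta u^K
+A^{I,\alpha\beta}_{JK}u^K\partial_\alpha\partial_\beta u^J
+B^{I,\alpha\beta\gamma}_{JK}\partial_\gamma u^K\partial_\alpha\partial_\beta u^J,
\end{equation}
with the normalization $b^{I,\alpha\beta}_{JK}=b^{I,\beta\alpha}_{KJ}$. The null condition restricts only the interactions in which all three speeds agree:
\begin{equation}\label{null}
\begin{gathered}
a^{I,\alpha}_{JK}\xi_\alpha=b^{I,\alpha\beta}_{JK}\xi_\alpha\xi_\beta=A^{I,\alpha\beta}_{JK}\xi_\alpha\xi_\beta
=B^{I,\alpha\beta\gamma}_{JK}\xi_\alpha\xi_\beta\xi_\gamma=0\\
\text{whenever } c_I=c_J=c_K\ \text{ and }\ \xi_0^2=c_I^2(\xi_1^2+\xi_2^2+\xi_3^2).
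\end{gathered}
\end{equation}
Beyond \eqref{symmetry}, nothing is assumed about the other coefficients or about the higher order terms, which may include $u^3$.

We shall prove the following.

\begin{theorem}\label{main_thm}
Assume \eqref{symmetry}, \eqref{quadratic}, and \eqref{null}, and let $R>0$. There are $\nu,\eps_0>0$ with the following property. If $u_{(0)},u_{(1)}$ are smooth, are supported in $\{|x|\le R\}$, and satisfy
\begin{equation}\label{small}
\|u_{(0)}\|_{H^{32}}+\|u_{(1)}\|_{H^{31}}\le\eps\le\eps_0,
\end{equation}
then \eqref{main} has a unique smooth solution on $[0,T_\eps]\times\R^3$, where
\begin{equation}\label{lifespan}
T_\eps=\exp(\nu/\eps^2).
\end{equation}
\end{theorem}

The power in \eqref{lifespan} is sharp as soon as two of the speeds differ. Indeed, Ohta \cite{Ohta} proved that for $c>1$ the system
\begin{equation}\label{ohta}
\Box_1v=w\,\partial_tv,\qquad \Box_cw=(\partial_tv)^2,
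\end{equation}
which satisfies our hypotheses, has smooth compactly supported data of size $\eps$ with lifespan at most $\exp(C/\eps^2)$.

Without the null condition, Lindblad \cite{Lindblad} obtained the lifespan $\exp(\nu/\eps)$ for scalar equations with no $u^2$ term. Metcalfe and Rhoads \cite{MR} obtained $\exp(\nu/\eps^{1/3})$ for systems with one speed, and they avoided Lorentz boosts with a view toward settings such as \eqref{main}. The null condition gives global existence when there is one speed \cite{Christodoulou,Klainerman}. It also does so for several speeds when $F$ does not depend on $u$ \cite{SiderisTu,Yokoyama}, or when the dependence on $u$ is suitably restricted \cite{KatYok,KubYok,MNS}.

Ohta's example raised the question of what the null condition yields in general. Katayama \cite{Katayama} proved the matching lower bound for radial solutions to a class of semilinear systems that contains \eqref{ohta}. Koonce and Metcalfe \cite{KM} gave a second proof for radial solutions to \eqref{ohta}, building on \cite{MR}, and left the nonradial case open. Their argument uses ghost weights whose speed differs from that of the equation, and it needs radial symmetry when the weight is the slower of the two. Theorem~\ref{main_thm} settles the nonradial problem for \eqref{ohta} and, at the same time, for the whole quasilinear class. We do not determine the best constant $\nu$, nor which systems in the class have global solutions.

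The following heuristic explains our choice of norms. A source of size $\eps^2$ on a fast cone gives a component of slower speed $c$ the profile $ru\approx\eps^2\log(t/(1+|ct-r|))$. Near the end of the lifespan, its height and total variation are much larger than $\eps$, so it is wasteful to estimate $u\,\partial u$ by absolute values. The $\Hh$ norm of this profile, however, is only $\eps^2(\log t)^{1/2}\lesssim\eps$. We therefore propagate a bound of size $\eps$ in $\Hh$.

The null condition implies that each remaining long range interaction contains a wave that is away from its own cone. By Huygens' principle such a wave has only a finite memory in $\log t$, and so it has size $\eps^2$. Its cumulative effect is then $\eps^2\log T$. The difficulty is that this wave must be restricted to the cone of another component, and the trace theorem fails in $\Hh$. We gain what is missing from a local energy estimate with a singular weight on the other cone. That estimate holds for either ordering of the two speeds.

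Section 2 contains the linear estimates. Section 3 contains Sobolev inequalities and a trilinear estimate. The theorem is proved in Section 4, where we follow \cite{SiderisTu} in letting a high order norm grow slowly while a lower order norm stays bounded.

\subsection{Notation}
We translate time so that the data are given at $t=1$, and we work on $1\le t\le T$. By finite speed of propagation, a small solution is supported in $\{r\le C_*t\}$, where $r=|x|$ and $C_*=R+2\max c_I$. Functions called $v$, $F$, $\phi$, or $\psi$ are real, smooth, and supported there. We put $\omega=x/r$, $D=\sqrt{-\Delta}$, and $\ell(t)=(\log(2+t))^{1/2}$. The letter $\tau\ge1$ denotes a dyadic number, and $I_\tau=[\tau,2\tau]\cap[1,T]$.

Our commuting vector fields are $Z=(\partial,\Omega,S)$, where $\Omega=x\times\nabla$ and $S=t\partial_t+x\cdot\nabla$. We write $Z^\mu$ for a product of $|\mu|$ of them in any order, and $Z^{\le k}v$ for the collection of all $Z^\mu v$ with $|\mu|\le k$. The boosts
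\[\Gamma_c=c^2t\nabla+x\partial_t\]
will be estimated but never commuted with the system. Set $\cG_cv=t^{-1}(|\Gamma_cv|+|Sv|)$. The identities $(c^2t^2-r^2)\partial_t=c^2tS-x\cdot\Gamma_c$ and $c^2t\nabla=\Gamma_c-x\partial_t$ give
\begin{equation}\label{good}
|r/t-c|\,|\partial v|+|\partial v-(1,-\omega/c)\,\partial_tv|\lesssim\cG_cv.
\end{equation}

Let $\cC=\{c_1,\dots,c_d\}$. From now on $c\in\cC$, while $c'$ and $c''$ range over $\cC\cup\{0\}$. Fix $\eta\le1/10$ so that the points of $\cC\cup\{0\}$ are $10\eta$-separated. Let $\chi_c$ be a smooth function of $r/t$ that equals $1$ for $|r/t-c|\le\eta$ and vanishes for $|r/t-c|\ge2\eta$, and let $\chi_0=1-\sum_c\chi_c$. If $c'\ne c$, then $\chi_{c'}$ is supported in
\[O_c=\{|r/t-c|\ge\eta\}.\]

We set $X=\Hh\cap\dot H^1$ and use the embeddings $\Hh\subset L^3$, $\dot H^1\subset L^6$, and $L^{3/2}\subset\Hm$ freely. For a constant $\kappa\in(0,1/8]$ to be fixed in Section 2, let
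\[w_c=1+|r/t-c|^{-\kappa},\quad w_0=1,\qquad
\|f\|_{Y_{c'}}=\|w_{c'}D^{1/2}f\|_{L^2},\quad \|f\|_{Y_{c'}^*}=\|w_{c'}^{-1}D^{-1/2}f\|_{L^2}.\]
These two norms are dual to each other and depend on $t$. The rescaling $f\mapsto tf(t\cd)$ preserves the $\Hh$ norm and carries the $Y_{c'}$ norm at time $t$ to the one at time $1$.

Since $2\kappa<1$, $w_c^2$ is a Muckenhoupt $A_2$ weight. Thus the Riesz transforms are bounded on $L^2(w_c^2dx)$. So is the square function
\begin{equation}\label{square}
f\mapsto\Bigl(\int_0^\infty|k_\zeta*f|^2\,\frac{d\zeta}{\zeta}\Bigr)^{1/2},\qquad k_\zeta=\zeta^{-3}k(\cd/\zeta),
\end{equation}
provided that $\int k=0$ and $|k|+(1+|x|)|\nabla k|\lesssim(1+|x|)^{-7/2}$. See \cite{GR}.

To treat time derivatives like spatial ones, we put
\[v^\flat=\nabla\Delta^{-1}\partial_tv,\qquad\text{so that}\qquad\partial_tv=\operatorname{div}v^\flat.\]
Finally, the fundamental theorem of calculus gives
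\begin{equation}\label{radial}
r^2\|f(r\cd)\|_{L^2_\omega}^2\le2\|f\|_{L^2}\|\nabla f\|_{L^2}.
\end{equation}

\section{Local energy estimates}
We first show that a free wave cannot concentrate on a cone of a different speed. Gains of this kind for traces of waves were studied by Tataru \cite{Tataru}. Any positive exponent will suffice here, which allows a short proof.

\begin{lemma}\label{lem_conc}
There is $\kappa_0>0$ so that for distinct $c,c'\in\cC$, a fixed compact interval $J\subset(0,\infty)$, and all $0<\theta\le1$,
\[\|e^{ictD}f\|_{L^2(\{t\in J,\ |r-c't|\le\theta\})}\lesssim\theta^{\kappa_0}\|f\|_{L^2}.\]
\end{lemma}

\begin{proof}
Let $\Lambda=\theta^{-1/2}$. By \eqref{radial}, the frequencies $|\xi|\le\Lambda$ contribute $O((\theta\Lambda)^{1/2}\|f\|_{L^2})$. We may thus assume that $\hat f$ is supported in $\{|\xi|\ge\Lambda\}$.

For $\theta\le\alpha\le1$, put $p_\alpha(t,x)=p((|x|^2-c'^2t^2)/\alpha)$. Here $0\le p\in C_c^\infty(\R)$ equals $1$ on an interval so large that $p_\alpha=1$ on the set in question. Since
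\[e^{-ictD}e^{ix\cdot\zeta}e^{ictD}e^{ix\cdot\xi}=e^{ix\cdot(\xi+\zeta)}e^{-ict(|\xi+\zeta|-|\xi|)},\qquad
|\xi+\zeta|-|\xi|=\zeta\cdot\frac{\xi}{|\xi|}+O\Bigl(\frac{|\zeta|^2}{|\xi|}\Bigr),\]
Fourier inversion for $p_\alpha$ in $x$ shows that
\[\int_J\int p_\alpha|e^{ictD}f|^2\,dx\,dt=\operatorname{Re}\langle\operatorname{Op}(P_\alpha)f,f\rangle+O(\alpha^{-m}\Lambda^{-1})\|f\|_{L^2}^2\]
for an absolute constant $m\ge1$, where
\[P_\alpha(x,\xi)=\int_Jp_\alpha(t,x-ct\xi/|\xi|)\,dt.\]
The function $|x-ct\xi/|\xi||^2-c'^2t^2$ is a quadratic polynomial in $t$ with leading coefficient $c^2-c'^2\ne0$. Hence $0\le P_\alpha\le C\alpha^{1/2}$.

We may cut $P_\alpha$ off near $\xi=0$. The sharp G\aa rding inequality \cite[Theorem 18.1.14]{HormanderIII} states that $\operatorname{Re}\langle\operatorname{Op}(q)f,f\rangle\ge-C_q\|f\|_{H^{-1/2}}^2$ for $0\le q\in S^0$, with $C_q$ bounded by a fixed seminorm of $q$. Apply it to $q=C\alpha^{1/2}-P_\alpha$. After increasing $m$, we obtain
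\[\int_J\int p_\alpha|e^{ictD}f|^2\,dx\,dt\lesssim(\alpha^{1/2}+\alpha^{-m}\Lambda^{-1})\|f\|_{L^2}^2.\]
The choice $\alpha=\theta^{1/(4m)}$ gives the lemma with $\kappa_0=1/(16m)$.
\end{proof}

We now fix $\kappa=\min(\kappa_0/4,1/8)$ and pass to the inhomogeneous equation.

\begin{lemma}\label{lem_block}
Fix $K\ge1$. Suppose that $(\partial_t-icD)V=\sum_{c'}H_{c'}$ on an interval $[t_0,t_1]\subset[\tau/K,2\tau]$. Then, on this interval,
\[\|V\|_{L^\infty L^2}+\sum_{c'\ne c}\|t^{-1/2}w_{c'}V\|_{L^2L^2}\lesssim
\|V(t_0)\|_{L^2}+\|H_c\|_{L^1L^2}+\sum_{c'\ne c}\|t^{1/2}w_{c'}^{-1}H_{c'}\|_{L^2L^2}.\]
\end{lemma}

\begin{proof}
By scaling we may take $\tau=1$. Let $J=[1/K,2]$ and $c'\ne c$. As $2\kappa<\kappa_0$, summing Lemma~\ref{lem_conc} over dyadic $\theta$ gives $\|w_{c'}^2e^{ictD}f\|_{L^2(J\times\R^3)}\lesssim\|f\|_{L^2}$. The Schwarz inequality then yields, for every subinterval $J'\subset J$,
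\begin{equation}\label{subint}
\|w_{c'}e^{ictD}f\|_{L^2(J'\times\R^3)}\lesssim|J'|^{1/4}\|f\|_{L^2}.
\end{equation}
This bound, its dual, and the Minkowski inequality prove everything except the $L^2L^2$ boundedness of
\[H\mapsto w_{c'}(t)\int_{t'<t}e^{ic(t-t')D}(w_{c''}H)(t')\,dt',\qquad c',c''\ne c.\]
For this we use a decomposition in the style of Christ and Kiselev \cite{CK}. Up to a null set, $\{t'<t\}\subset J^2$ is the disjoint union of the products of the left and right halves of the dyadic subintervals of $J$. The intervals of generation $j$ are disjoint. By \eqref{subint} and its dual, together they contribute an operator of norm $O(2^{-j/2})$. We sum over $j$.
\end{proof}

We shall also need that, for $F$ supported in $\{r\le C_*t\}$,
\begin{equation}\label{embed}
\|F\|_{\dot H^{-1/2-s}}\lesssim t^s\|F\|_{Y_{c'}^*},\qquad\kappa\le s\le1/2.
\end{equation}
By scaling, take $t=1$. Multiplication by a fixed cutoff maps $\dot H^{1/2+s}$ to $H^{1/2+s}$. The latter space embeds in $Y_{c'}$ by Hardy's inequality $\||r-c|^{-\kappa}f\|_{L^2}\lesssim\|f\|_{H^\kappa}$. Thus \eqref{embed} follows by duality.

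The next result is our main linear estimate. Its point is that sources away from the cone are summed in $\ell^2$, rather than $\ell^1$, over dyadic times.

\begin{theorem}\label{thm_linear}
Suppose that $\Box_cv=F$, and set
\[\Non_\tau=\int_{I_\tau}\|\chi_cF\|_{\Hm}\,dt,\qquad
\Noff_\tau=\sum_{c'\ne c}\Bigl(\int_{I_\tau}t\|\chi_{c'}F\|_{Y_{c'}^*}^2\,dt\Bigr)^{1/2}.\]
Then
\begin{equation}\label{lin1}
\|\partial v\|_{L^\infty\Hm}\lesssim\|\partial v(1)\|_{\Hm}+\sum_\tau\Non_\tau+\Bigl(\sum_\tau(\Noff_\tau)^2\Bigr)^{1/2}.
\end{equation}
Moreover, there are functions $v_\tau$ on $I_\tau\times\R^3$ that agree with $v$ on a neighborhood of $O_c$ and satisfy, for $c'\ne c$,
\begin{equation}\label{lin2}
\sum_\tau\int_{I_\tau}\|(v_\tau,v_\tau^\flat)\|_{Y_{c'}}\,\frac{dt}t\lesssim\|\partial v(1)\|_{\Hm}+\sum_\tau(\Non_\tau+\Noff_\tau).
\end{equation}
The implicit constants are independent of $T$.
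\end{theorem}

\begin{proof}
The function $V=D^{-1/2}(\partial_tv+icDv)$ solves $(\partial_t-icD)V=D^{-1/2}F$, and
\[\|V\|_{L^2}\approx\|\partial v\|_{\Hm},\qquad\|(v,v^\flat)\|_{Y_{c'}}\lesssim\|w_{c'}V\|_{L^2}.\]
Choose a dyadic $K$ with $(C_*+1+c)/K\le\eta/4$.

If $\tau\le K$, let $v_\tau=v$. Otherwise let $v_\tau$ solve $\Box_cv_\tau=F$ with zero data at time $\tau/K$. Then $v-v_\tau$ is a free wave whose data at that time are supported in $\{r\le C_*\tau/K\}$. By Huygens' principle it vanishes when $t\in I_\tau$ and $|r-ct|>\eta t/4$. Lemma~\ref{lem_block} bounds the term of \eqref{lin2} with index $\tau$ by
\[\mathbf 1_{\tau\le K}\|\partial v(1)\|_{\Hm}+\sum_{\tau/K\le\tau'\le\tau}(\Non_{\tau'}+\Noff_{\tau'}).\]
Summing in $\tau$ proves \eqref{lin2}.

It suffices to prove \eqref{lin1} at the final time $T$, since $T$ may be decreased. The data and $\chi_cF$ are handled by Duhamel's formula. Put
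\[f_\tau=\int_{I_\tau}e^{-ictD}D^{-1/2}F_1(t)\,dt,\qquad F_1=(1-\chi_c)F.\]
By Schur's test, it is enough to show that
\begin{equation}\label{orth}
|\langle f_\tau,f_{\tau'}\rangle|\lesssim\frac{\tau'}\tau\Noff_\tau\Noff_{\tau'},\qquad\tau'\le\tau.
\end{equation}
Lemma~\ref{lem_block} gives $\|f_\tau\|_{L^2}\lesssim\Noff_\tau$, so we may assume $\tau'\le\tau/(2K)$.

Let $t\in I_\tau$ and $t'\in I_{\tau'}$. Away from its singular support, the kernel of $D^{-1}e^{-ic(t-t')D}$ is
\[\frac1{2\pi^2}\,\frac1{|x-x'|^2-c^2(t-t')^2}.\]
Multiply it by a cutoff in $x/t$ supported in $\{|r/t-c|\ge\eta/2,\ r\le(C_*+1)t\}$ and by a cutoff in $x'/t'$ supported in $\{|x'|\le(C_*+1)t'\}$. We take these equal to $1$ near the supports of $F_1(t)$ and $F_1(t')$, and call the product $k$. On the support of $k$ we have $\bigl||x-x'|-c(t-t')\bigr|\ge\eta t/4$. Therefore
\[\|\nabla_x\nabla_{x'}k\|_{L^2(dx\,dx')}\lesssim\tau^{-2}(\tau\tau')^{1/2}.\]
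By \eqref{embed}, $\int_{I_\tau}\|F_1\|_{\dot H^{-1}}\,dt\lesssim\tau^{1/2}\Noff_\tau$, and likewise for $\tau'$. These bounds give \eqref{orth}.
\end{proof}

\section{Sobolev estimates}
We begin with two radial Sobolev inequalities. The first is of Brezis--Gallouet type \cite{BG}.

\begin{lemma}\label{lem_sob}
For $t\ge1$,
\begin{align}
\label{BG}\sup_{\eta t\le r\le(C_*+1)t}t\|f(r\cd)\|_{L^2_\omega}&\lesssim\ell(t)\|f\|_X,\\
\label{Lp}\|tf(t\cd)\|_{L^{1/\kappa}_rL^\infty_\omega(\eta\le r\le C_*+1)}&\lesssim t^{-\kappa}\|\Omega^{\le2}f\|_{\dot H^{1/2-\kappa}}.
\end{align}
\end{lemma}

\begin{proof}
Let $f_\lambda$ be the Littlewood--Paley pieces of $f$. By \eqref{radial} and Bernstein's inequality,
\[t\|f_\lambda(r\cd)\|_{L^2_\omega}\lesssim\min(1,\lambda t)\,\lambda^{1/2}\|f_\lambda\|_{L^2}.\]
We sum this, using the Schwarz inequality for $1/t\le\lambda\le1$ and the $\dot H^1$ norm for $\lambda>1$. This gives \eqref{BG}.

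For \eqref{Lp}, scale to $t=1$. Localization to the annulus maps $\dot H^s(\R^3)$ to $H^s(\R_r;L^2_\omega)$ for $s=0$ and $s=1$, and hence for $0<s<1$. Now use $H^{1/2-\kappa}(\R)\subset L^{1/\kappa}$ and $H^2(\mathbb S^2)\subset L^\infty$.
\end{proof}

Next is a fractional form of the estimates of Klainerman and Sideris \cite{KlSid}.

\begin{lemma}\label{lem_KS}
For $0<s\le1$,
\begin{align}
\label{KS1}\|\Gamma_cv\|_{\dot H^s}&\lesssim\|\partial Z^{\le1}v\|_{\dot H^{s-1}}+t\|\Box_cv\|_{\dot H^{s-1}},\\
\label{KS2}t\|\cG_c\partial v\|_{L^2}&\lesssim\|\partial Z^{\le1}v\|_{L^2}+t\|\Box_cv\|_{L^2}.
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from Plancherel's theorem and the identities
\[\operatorname{div}\Gamma_cv=\partial_t(S+2)v-t\Box_cv,\qquad\operatorname{curl}\Gamma_cv=-\partial_t\Omega v.\]
The second follows from the case $s=1$ of the first, together with
\[\Gamma_{c,j}\partial_kv=\partial_k\Gamma_{c,j}v-\delta_{jk}\partial_tv,\qquad
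\Gamma_{c,j}\partial_tv=c^2S\partial_jv+c^2(x_j\partial_k-x_k\partial_j)\partial_kv+x_j\Box_cv.\qedhere\]
\end{proof}

At a fixed time, the quadratic terms will be estimated through
\[\cT_{c'}(\phi;f,g)=\Bigl|\int\chi_{c'}\,\phi\,(\nabla f)\,g\,dx\Bigr|+\Bigl|\int\chi_{c'}\,(\partial\phi)\,f\,g\,dx\Bigr|.\]
Here $\phi$ is the factor carrying few vector fields, $f$ is the other factor, and $g$ is a test function. The next lemma shows that a weight on either $f$ or $g$ removes the logarithmic loss.

\begin{lemma}\label{lem_tri}
Suppose that, at a given time $t\ge1$,
\[\|Z^{\le2}\phi\|_X+t^{-\kappa}\|(\Gamma_cZ^{\le2}\phi,Z^{\le3}\phi)\|_{\dot H^{1/2-\kappa}}\le1.\]
Then
\begin{align}
\label{T1}\cT_c(\phi;f,g)&\lesssim t^{-1}\ell(t)\|f\|_X\|g\|_X,\\
\label{T2}\cT_c(\phi;f,g)&\lesssim t^{-1}\min\bigl(\|f\|_{Y_c}\|g\|_{\Hh},\ \|f\|_{\Hh}\|g\|_{Y_c}\bigr).
\end{align}
\end{lemma}

\begin{proof}
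By density we may take $f,g$ smooth. Write $\partial_t\phi=t^{-1}S\phi-(x/t)\cdot\nabla\phi$. The first term contributes at most $t^{-1}\|S\phi\|_{L^3}\|f\|_{L^3}\|g\|_{L^3}$, which is acceptable.

Now rescale. Put $\Phi(y)=t\phi(t,ty)$, and keep the names $f,g$ for $tf(t\cd)$ and $tg(t\cd)$. This produces the factor $t^{-1}$. What remains are integrals $\int\vartheta f_1f_2\partial_jf_3\,dy$, where $(f_1,f_2,f_3)$ is a permutation of $(\Phi,f,g)$ and $\vartheta$ is a fixed cutoff supported in $\{|r-c|\le2\eta\}$.

We estimate these by extension to a half space, an idea taken from \cite{BN,LS}. Fix a radial $\varphi\in C_c^\infty(\{|y|<1\})$ with integral $1$, and let $\tilde f(y,\zeta)=\varphi_\zeta*f(y)$ for $\zeta>0$. On extensions, $\nabla$ denotes the gradient in $(y,\zeta)$. Introduce polar coordinates
\[r-c=\rho\cos\theta,\quad\zeta=\rho\sin\theta,\qquad\cD=\{\rho<3\eta,\ 0<\theta<\pi\},\]
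and extend $\vartheta$ to a smooth function supported in $\{\rho<3\eta\}$. Integration by parts gives
\[\int\vartheta f_1f_2\partial_jf_3\,dy=\int_{\cD}\partial_j(\vartheta\tilde f_1\tilde f_2)\,\partial_\zeta\tilde f_3-\partial_\zeta(\vartheta\tilde f_1\tilde f_2)\,\partial_j\tilde f_3\,dy\,d\zeta.\]
It therefore suffices to bound the following quantity, which is symmetric in $f$ and $g$:
\begin{equation}\label{ext}
\int_{\cD}|\tilde\Phi|\,|\nabla^{\le1}\tilde f|\,|\nabla^{\le1}\tilde g|
+|\nabla\tilde\Phi|\bigl(|\tilde f|\,|\nabla^{\le1}\tilde g|+|\tilde g|\,|\nabla^{\le1}\tilde f|\bigr)\,dy\,d\zeta.
\end{equation}

We have $\nabla\tilde f=\zeta^{-1/2}k_\zeta*D^{1/2}f$ with $k=D^{-1/2}(\nabla\varphi,-\operatorname{div}(y\varphi))$, and this $k$ is admissible in \eqref{square}. Since also $\|\zeta^{-\kappa}\tilde f\|_{L^2(\cD)}\lesssim\|f\|_{L^3}$, we obtain
\begin{equation}\label{extnorm}
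\|\nabla^{\le1}\tilde f\|_{L^2(\cD)}\lesssim\|f\|_{\Hh},\qquad\|\rho^{-\kappa}\nabla^{\le1}\tilde f\|_{L^2(\cD)}\lesssim\|f\|_{Y_c}.
\end{equation}
Rotations commute with the extension, so the Sobolev inequality on the sphere gives
\begin{equation}\label{PhiL2}
\|\nabla\tilde\Phi\|_{L^2_{r,\zeta}L^\infty_\omega(\cD)}\lesssim1.
\end{equation}
Convolution with $\varphi_\zeta$ is uniformly bounded on $X$. Thus \eqref{BG} shows that $|\tilde\Phi|\lesssim\ell(t)$ on $\cD$. It also bounds $\|\tilde f\|_{L^2_\omega}$ and $\|\tilde g\|_{L^2_\omega}$ by $\ell(t)$ times the $X$ norms of the original, unscaled functions. With \eqref{extnorm} and \eqref{PhiL2}, this proves \eqref{T1}.

For \eqref{T2} we first bound $\tilde\Phi$ pointwise. Apply \eqref{radial} to $\Omega^{\le2}\nabla\tilde\Phi(\cd,\zeta)$. This gives $|\nabla\tilde\Phi|\lesssim\zeta^{-1}$ on $\cD$. Next, \eqref{good} and \eqref{Lp} show that $(r-c)\nabla\Phi$ is bounded in $L^{1/\kappa}_rL^\infty_\omega$. Moreover $|\nabla\tilde\Phi(y,\zeta)|$ is controlled by the average of $|\nabla\Phi|$ over the ball of radius $\zeta$ about $y$. Hence $|\nabla\tilde\Phi|\lesssim\rho^{-1}\zeta^{-\kappa}$ when $|r-c|\ge2\zeta$. On the rest of $\cD$ we have $\rho\approx\zeta$, and this bound follows from the first one. The geometric mean of the two bounds, with exponents $1/3$ and $2/3$, is
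\begin{equation}\label{Phipt}
|\nabla\tilde\Phi|\lesssim\rho^{-1-2\kappa/3}(\sin\theta)^{-(1+2\kappa)/3}.
\end{equation}
The last factor lies in $L^2(0,\pi)$ because $\kappa\le1/8$. At $\zeta=\eta$ we have $|\tilde\Phi|\lesssim\|\Phi\|_{L^3}\lesssim1$. Integrating \eqref{Phipt} along $\theta=\pi/2$ and then along semicircles gives $|\tilde\Phi|\lesssim\rho^{-\kappa}$. By \eqref{extnorm}, the first term in \eqref{ext} is therefore $O(\|f\|_{Y_c}\|g\|_{\Hh})$.

The other two terms obey the same bound once we show that
\begin{equation}\label{trace}
\|\tilde f\,\nabla\tilde\Phi\|_{L^2(\cD)}\lesssim\|f\|_{Y_c},\qquad\|\rho^\kappa\tilde g\,\nabla\tilde\Phi\|_{L^2(\cD)}\lesssim\|g\|_{\Hh}.
\end{equation}
Let $m_f(\rho)$ be the mean of $\|\tilde f\|_{L^2_\omega}$ over $\theta$, and let $e_f(\rho)=\rho\|\nabla\tilde f\|_{L^2_{\theta,\omega}}$. Then
\[\|\tilde f\|_{L^2_\omega}\lesssim m_f+e_f,\qquad\rho|m_f'|\lesssim e_f.\]
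By \eqref{extnorm}, the norms of $\rho^{-\kappa}e_f$ and $e_g$ in $L^2(d\rho/\rho)$ are bounded by $\|f\|_{Y_c}$ and $\|g\|_{\Hh}$, respectively. Also $m_f\lesssim\|f\|_{\Hh}$ at some point of $[\eta,2\eta]$, and likewise for $g$. Integrating from there, we find
\[m_f\lesssim\|f\|_{Y_c},\qquad m_g\lesssim|\log\rho|^{1/2}\|g\|_{\Hh}.\]
We now use \eqref{PhiL2} for the term containing $m_f$ and \eqref{Phipt} for the rest:
\begin{align*}
\|\tilde f\,\nabla\tilde\Phi\|_{L^2(\cD)}^2&\lesssim\sup m_f^2+\int_0^{3\eta}\rho^{-4\kappa/3}e_f^2\,\frac{d\rho}\rho,\\
\|\rho^\kappa\tilde g\,\nabla\tilde\Phi\|_{L^2(\cD)}^2&\lesssim\int_0^{3\eta}\rho^{2\kappa/3}(m_g^2+e_g^2)\,\frac{d\rho}\rho.
\end{align*}
This proves \eqref{trace}, and \eqref{T2} follows by the symmetry of \eqref{ext}.
\end{proof}

\section{Proof of Theorem~\ref{main_thm}}
By \eqref{symmetry}, the standard local theory applies. There is a unique smooth local solution, and it continues for as long as $|\partial^{\le3}u|$ stays below a fixed small constant. Let $u$ be this solution on $[1,T]$.

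Let $\cU_k$ be the family of functions $Z^\mu u^J$ with $|\mu|\le k$. We say that $Z^\mu u^J$ has \emph{speed} $c_J$. When $\Box$, $\Gamma$, or $\cG$ acts on such a function, that speed is understood. Set
\begin{align*}
E_k(t)&=\|\partial\partial^{\le1}Z^{\le k}u\|_{L^2}+\|\partial Z^{\le k}u\|_{\Hm},\\
\beta(t)&=t^{-\kappa}\Bigl(\|\partial Z^{\le24}u\|_{\dot H^{-1/2-\kappa}}+\|\Gamma Z^{\le23}u\|_{\dot H^{1/2-\kappa}}\Bigr).
\end{align*}
Note that
\begin{equation}\label{XE}
\|(v,v^\flat,\partial v)\|_X\lesssim E_k,\qquad v\in\cU_k.
\end{equation}
With $\delta=1/40$, we define
\[M=\sup_{[1,T]}\beta+\sup_{[1,T]}t^{-\delta}E_{30}+\|\partial Z^{\le24}u\|_{L^\infty\Hm}+\|\partial\partial^{\le1}Z^{\le24}u\|_{L^\infty L^2},\]
and denote the four terms by $M_1,\dots,M_4$. By \eqref{small} and the equation, all of these norms are $O(\eps)$ at $t=1$.

Put $\ell=\ell(T)$. We shall find $C_0$ and $\nu_0\in(0,1)$, independent of $T$, so that for small $\eps$,
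\begin{equation}\label{goal}
M\ell\le\nu_0\quad\Longrightarrow\quad M\le C_0\eps.
\end{equation}
The hypothesis of \eqref{goal} is in force in the next two subsections. In particular, $|Z^{\le24}u|\lesssim M\le\nu_0$ by the Sobolev inequality.

\subsection{Decay and the commuted equations}

\begin{lemma}\label{lem_decay}
If $\phi\in\cU_{19}$ has speed $c$, then
\begin{equation}\label{decay}
\|\phi\|_{L^\infty(O_c)}+\|\partial\phi\|_{L^3(O_c)}\lesssim\frac{\beta(t)}t,\qquad
\|\phi\|_{L^6}\lesssim\frac M{t^{1/2}},\qquad\|\phi\|_{L^\infty}\lesssim\frac{M\ell(t)}t.
\end{equation}
The bounds \eqref{T1} and \eqref{T2} hold for $\phi$ with an additional factor $M$. For $c'\ne c$,
\begin{equation}\label{T3}
\cT_{c'}(\phi;f,g)\lesssim t^{-1}\beta(t)\|f\|_{\Hh}\|g\|_{\Hh}.
\end{equation}
\end{lemma}

\begin{proof}
We regard $t\phi$ and $t^2\partial\phi$ as functions of $y=x/t$. For $|y|\ge\eta$, \eqref{good} and \eqref{Lp} bound both $t\phi$ and $(|y|-c)t^2\partial\phi$ by $\beta$ in $L_r^{1/\kappa}L^\infty_\omega$. The first two bounds of \eqref{decay} in this region follow by the H\"older and one-dimensional Sobolev inequalities. The third follows from \eqref{BG} applied to $\Omega^{\le2}\phi$.

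Now consider the ball $|y|\le4\eta$. We have $\dot H^{1/2-\kappa}\subset L^q$ with $q=3/(1+\kappa)$. For $\psi\in\cU_{23}$, \eqref{good} therefore bounds $t\psi$ and $t^2\partial\psi$ by $\beta$ in $L^q(dy)$ on this ball. By the Sobolev inequality, $t\psi$ is also $O(\beta)$ in $L^{3/\kappa}(dy)$. For $\phi\in\cU_{20}$, the equation gives
\[|\Box\phi|\lesssim|Z^{\le22}u|\,|\partial Z^{\le22}u|+|Z^{\le22}u|^3,\]
so that $t^3\Box\phi$ is $O(\beta)$ in $L^2(dy)$ on the ball. We also have
\[(c^2t^2\delta_{jk}-x_jx_k)\partial_j\partial_k\phi=(S^2-S)\phi-2x\cdot\nabla(S-1)\phi-t^2\Box\phi.\]
In the variable $y$, the left side is uniformly elliptic on the ball. Interior regularity bounds $t\phi$ by $\beta$ in $H^2(\{|y|\le2\eta\})\subset L^\infty\cap W^{1,3}$. The time derivative is recovered from $t\partial_t=S-x\cdot\nabla$. This completes the proof of \eqref{decay}.

Lemma~\ref{lem_tri} applies to $\phi/(CM)$. Finally, if $c'\ne c$, then \eqref{decay} gives $\|\chi_{c'}\phi\|_{L^\infty}+\|\nabla(\chi_{c'}\phi)\|_{L^3}\lesssim\beta/t$. Multiplication by $\chi_{c'}\phi$ thus has norm $O(\beta/t)$ on $L^2$ and on $\dot H^1$, and hence on $\Hh$. This bounds the first integral in $\cT_{c'}$. The second is bounded by H\"older's inequality.
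\end{proof}

We use two forms of the equation. First, we may solve \eqref{main} for $\partial_t^2u$. The result is a system of the same type whose right side contains no $\partial_t^2u$. Its quadratic part is \eqref{quadratic} with $\partial_t^2u^J$ replaced by $c_J^2\Delta u^J$, so it still satisfies \eqref{null}. Let $k\le30$ and $\psi\in\cU_k$. By the product rule, $\Box\psi$ is a linear combination of terms
\begin{equation}\label{terms}
\phi\,\partial v,\qquad(\partial\phi)\,v,\qquad\phi\,\nabla\partial v,\qquad\text{with }\phi\in\cU_{18},\ v\in\cU_k,
\end{equation}
plus a remainder satisfying $|\mathcal R|\lesssim|Z^{\le18}u|^2|\partial^{\le2}Z^{\le k}u|$. By \eqref{decay} and H\"older's inequality,
\begin{equation}\label{cubic}
\|\mathcal R\|_{L^2}+\|\mathcal R\|_{L^{3/2}}\lesssim t^{-1}M^2E_k.
\end{equation}
When a term of \eqref{terms} is multiplied by $\chi_{c'}g$ and integrated, the result is controlled by $\cT_{c'}(\phi;f,g)$, where $f$ ranges over the components of $(v,v^\flat,\partial v)$.

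Second, for energy estimates we keep the symmetric operator
\[(\Box_h\Psi)^I=\Box_{c_I}\Psi^I-h^{I,\alpha\beta}_J\partial_\alpha\partial_\beta\Psi^J.\]
Let $\Psi$ be $Z^\mu u$ or $\partial Z^\mu u$, with $|\mu|\le k$. Then $\Box_h\Psi$ has the description \eqref{terms}, \eqref{cubic}, with $\phi\,\partial^2v$ in place of $\phi\,\nabla\partial v$. Pairing it with $\partial_t\Psi$ and using \eqref{symmetry} produces an energy $\mathcal E\approx\|\partial\Psi\|_{L^2}^2$ that satisfies
\begin{equation}\label{energy}
\frac{d\mathcal E}{dt}=\int(\Box_h\Psi)^I\partial_t\Psi^I-\partial_\alpha h^{I,\alpha\beta}_J\,\partial_\beta\Psi^J\partial_t\Psi^I
+\tfrac12\partial_th^{I,\alpha\beta}_J\,\partial_\beta\Psi^J\partial_\alpha\Psi^I\,dx.
\end{equation}

\subsection{Boundedness}
We estimate the four terms of $M$ in order. The null condition enters only in the last two.

\medskip
\noindent$\mathbf{[M_1]}$: Let $\psi\in\cU_{24}$. We apply \eqref{T2}, with the weight on the test function, to the terms \eqref{terms} in which $\phi$ has speed $c'$. We apply \eqref{T3} to the others. With \eqref{XE} and \eqref{cubic}, this gives
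\begin{equation}\label{source}
\|\chi_{c'}\Box\psi\|_{Y_{c'}^*}\lesssim t^{-1}M^2\qquad\text{for every }c'.
\end{equation}
By \eqref{embed}, it follows that $\|\Box\psi\|_{\dot H^{-1/2-\kappa}}\lesssim t^{\kappa-1}M^2$. Duhamel's formula then bounds $\|\partial\psi\|_{\dot H^{-1/2-\kappa}}$ by $\eps+t^\kappa M^2$. Using \eqref{KS1} for the boosts, we conclude that
\begin{equation}\label{beta}
\beta(t)\lesssim\eps t^{-\kappa}+M^2.
\end{equation}

\medskip
\noindent$\mathbf{[M_2]}$: Take $k=30$. We claim that every term in \eqref{terms}, as well as $\phi\,\partial^2v$, is $O(t^{-1}M\ell E_{30})$ in $L^2$. If $v$ is differentiated, this follows from the last bound of \eqref{decay}. For $(\partial\phi)v$, the bounds \eqref{BG} and \eqref{decay} give
\[\|(\partial\phi)v\|_{L^2}\lesssim\|\Omega^{\le2}\partial\phi\|_{L^2}\sup_{r\ge\eta t}\|v(t,r\cd)\|_{L^2_\omega}+\|\partial\phi\|_{L^3(r\le\eta t)}\|v\|_{L^6}\lesssim t^{-1}M\ell E_{30}.\]

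To estimate the terms \eqref{terms} in $\Hm$, split a test function $g\in\Hh$ at frequency $1$. The high frequency part lies in $L^2$, and we use the bound just proved. The low frequency part lies in $X$, and we use \eqref{T1} or \eqref{T3}. Hence
\begin{equation}\label{topsource}
\|\Box_h\Psi\|_{L^2}+\|\Box\psi\|_{L^2}+\|\Box\psi\|_{\Hm}\lesssim t^{\delta-1}M^2\ell,\qquad\psi\in\cU_{30}.
\end{equation}
Also $|\partial h|\lesssim M\ell/t$. By \eqref{energy} and Duhamel's formula,
\begin{equation}\label{M2}
M_2\lesssim\eps+M^2\ell.
\end{equation}

Before continuing, we use the high order norm to identify the terms that decay integrably. Let $\psi\in\cU_{27}$. By Lemma~\ref{lem_KS} and \eqref{topsource},
\begin{equation}\label{weak1}
\|\cG\psi\|_{L^3}+\|\cG\partial\psi\|_{L^2}\lesssim Mt^{\delta-1}.
\end{equation}
By \eqref{BG}, $|\partial^{\le1}\psi|\lesssim Mt^{2\delta-1}$ when $r\ge\eta t$. Interpolating with $\|\psi\|_{L^3}+\|\partial\psi\|_{L^2}\lesssim Mt^\delta$, we find
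\[\|\psi\|_{L^6(r\ge\eta t)}\lesssim Mt^{2\delta-1/2},\qquad\|\partial\psi\|_{L^3(r\ge\eta t)}\lesssim Mt^{2\delta-1/3}.\]
Since $3\delta<1/12$, H\"older's inequality gives, for $\psi_1,\psi_2,\psi_3\in\cU_{27}$,
\begin{align}
\label{short1}\bigl\|(\cG\psi_1)|\partial\psi_2|+(\cG\partial\psi_1)|\psi_2|\bigr\|_{L^{3/2}(r\ge\eta t)}&\lesssim M^2t^{-5/4},\\
\label{short2}\int_{r\ge\eta t}(\cG\psi_1)\,|\psi_2|\,|\partial\psi_3|\,dx&\lesssim M^3t^{-5/4}.
\end{align}

\medskip
\noindent$\mathbf{[M_3]}$: We apply Theorem~\ref{thm_linear} to each member of $\cU_{24}$, and let $\Non_\tau$ and $\Noff_\tau$ denote the sums of the corresponding quantities. For $t\in I_\tau$, put
\[\sigma(t)=\sum_{v\in\cU_{24}}\ \sum_{c'\ne\text{speed of }v}\|(v_\tau,v_\tau^\flat)(t)\|_{Y_{c'}}.\]
By \eqref{source}, $\Noff_\tau\lesssim M^2$. There are $O(\ell^2)$ values of $\tau$. So \eqref{lin2} and \eqref{beta} give
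\begin{equation}\label{sigma1}
\int_1^T(\beta+\sigma)\,\frac{dt}t\lesssim\eps+M^2\ell^2+\sum_\tau\Non_\tau.
\end{equation}

Let $\psi\in\cU_{24}$ have speed $c$. We claim that
\begin{equation}\label{on}
\|\chi_c\Box\psi\|_{\Hm}\lesssim t^{-1}M(\beta+\sigma)+t^{-1}M^3+t^{-5/4}M^2.
\end{equation}
The remainder is covered by \eqref{cubic}. For the terms \eqref{terms} there are three cases.
\begin{enumerate}
\item \emph{Both factors have speed $c$.} Translations, rotations, and scaling preserve \eqref{null}; see \cite[Section 6.6]{Hormander}. Moreover, \eqref{null} forces $a^{I,\alpha}_{JK}=0$ when the three speeds agree. So these terms add up to null forms of the last three types in \eqref{quadratic}. The covector $(1,-\omega/c)$ in \eqref{good} is null. Hence each such form is bounded pointwise by expressions of the kind in \eqref{short1}.

\item \emph{The speed of $\phi$ is not $c$.} Here \eqref{T3} gives the bound $t^{-1}\beta M$.

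\item \emph{The speed of $\phi$ is $c$, and that of $v$ is not.} By \eqref{good}, $|\nabla\partial v|\lesssim\cG\partial v$ on the support of $\chi_c$. Thus \eqref{short1} applies to $\phi\,\nabla\partial v$. In $\phi\,\partial v$ and $(\partial\phi)v$ we may replace $v$ by $v_\tau$. Then \eqref{T2}, with the weight on $f=v_\tau$ or $f=v_\tau^\flat$, gives the bound $t^{-1}M\sigma$.
\end{enumerate}
This proves \eqref{on}.

We integrate \eqref{on} in time and insert the result in \eqref{sigma1}. As $M$ is small, the integral of $\beta+\sigma$ can be absorbed, and we find
\begin{equation}\label{sigma2}
\int_1^T(\beta+\sigma)\,\frac{dt}t\lesssim\eps+M^2\ell^2,\qquad\sum_\tau\Non_\tau\lesssim M\eps+M^2+M^3\ell^2.
\end{equation}
Since $\bigl(\sum_\tau(\Noff_\tau)^2\bigr)^{1/2}\lesssim M^2\ell$ and $M\ell\le1$, the estimate \eqref{lin1} yields
\begin{equation}\label{M3}
M_3\lesssim\eps+M^2\ell.
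\end{equation}

\medskip
\noindent$\mathbf{[M_4]}$: We use \eqref{energy} with $k=24$, and we claim that
\begin{equation}\label{dE}
\Bigl|\frac{d\mathcal E}{dt}\Bigr|\lesssim t^{-1}M^2(\beta+\sigma)+t^{-1}M^4+t^{-5/4}M^3.
\end{equation}
By \eqref{decay} and \eqref{cubic}, the remainder $\mathcal R$ and the nonlinear part of $h$ contribute $O(M^4/t)$. The rest of the integrand is a combination of terms $\psi_1\,\partial\psi_2\,\partial\psi_3$. In each of them $\psi_2,\psi_3\in\cU_{24}\cup\partial\cU_{24}$, and
\[\text{either}\quad\psi_1\in\cU_{18},\qquad\text{or}\quad\psi_1\in\cU_{24}\ \text{ and }\ \psi_2\in\cU_{18}.\]

On the support of $\chi_0$, \eqref{good} and \eqref{weak1} bound the integral of such a term by
\[\|\psi_1\|_{L^3}\|\cG\psi_2\|_{L^3}\|\cG\psi_3\|_{L^3}\lesssim M^3t^{3\delta-2}.\]
On the support of $\chi_c$ there are again three cases.
\begin{enumerate}
\item \emph{All three factors have speed $c$.} The terms coming from $\Box_h\Psi$ add up to null forms, as before. In the last two terms of \eqref{energy}, every Greek index of $A$ or $B$ is contracted with a derivative, so \eqref{null} applies there too. By \eqref{good}, all of these terms are controlled by \eqref{short2}.

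\item \emph{One of $\psi_2,\psi_3$ has a speed other than $c$.} Then \eqref{good} and \eqref{short2} apply directly.

\item \emph{Both $\psi_2$ and $\psi_3$ have speed $c$, and $\psi_1$ does not.} If $\psi_1\in\cU_{18}$, then \eqref{decay} gives the bound $t^{-1}\beta M^2$. Otherwise $v=\psi_1\in\cU_{24}$ and $\phi=\psi_2\in\cU_{18}$. It suffices to show that $H=\chi_cv_\tau\,\partial\phi$ satisfies $\|H\|_{L^2}\lesssim t^{-1}M\sigma$. We have
\[\|H\|_{L^2}\lesssim\|H\|_{\Hm}+\|\nabla H\|_{\Hm}.\]
Since $\partial^{\le1}\phi\in\cU_{19}$, the estimate \eqref{T2} bounds $\chi_cv_\tau\,\partial\nabla^{\le1}\phi$ and $\chi_c(\partial\phi)\nabla v_\tau$ in $\Hm$ by $t^{-1}M\sigma$. The remaining term, $(\nabla\chi_c)v_\tau\,\partial\phi$, obeys the same bound in $L^{3/2}$.
\end{enumerate}
This proves \eqref{dE}. Integrating it and using \eqref{sigma2}, we get
\begin{equation}\label{M4}
M_4^2\lesssim\eps^2+M^2(\eps+M+M^2\ell^2).
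\end{equation}

\subsection{Continuation}
Together, \eqref{beta}, \eqref{M2}, \eqref{M3}, and \eqref{M4} give
\[M\le C\eps+C(\eps+M\ell)^{1/2}M,\]
with $C$ independent of $T$. If $\nu_0$ and $\eps_0$ are small, this is \eqref{goal}. We enlarge $C_0$, if necessary, so that $M\le C_0\eps$ also holds for $T=1$.

Now choose $\nu$, and then $\eps_0$, so small that $2C_0\eps\,\ell(1+T_\eps)\le\nu_0$. The quantity $M$ depends continuously on $T$. For $T\le1+T_\eps$, \eqref{goal} improves the bound $M\le2C_0\eps$ to $M\le C_0\eps$. Hence $M\le C_0\eps$ on every interval of existence contained in $[1,1+T_\eps]$. Since $|\partial^{\le3}u|\lesssim M$, the solution extends to all of $[1,1+T_\eps]$. Undoing the time translation completes the proof of Theorem~\ref{main_thm}.\qed

\end{document}
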